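\documentclass[final,3p,times]{elsarticle}

\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newproof{pf}{Proof}

\newcommand{\Bel}{\textnormal{Bel}}
\newcommand{\Pro}{\textnormal{Pro}}

\begin{document}

\begin{frontmatter}

\title{Shrinking Neighborhoods and the False Confidence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The false confidence theorem of Balch, Martin, and Ferson says that a posterior-like distribution with a bounded density regularly places high belief on some false proposition. Read literally, it has a known one-line proof, in which the false proposition omits only the true parameter value. We do not shorten that line. The original proof establishes more, namely that the false proposition can omit a whole neighborhood of the true value, and this is the form that bears on applications.

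We give a simpler proof of the neighborhood form, and hence of the theorem as stated. It consists of two uses of the continuity of probability and involves no density bound, volume estimate, or quantile. Its one hypothesis, that the true value almost surely receives no point mass, is also necessary. In a dominated model, the same argument covers every additive belief function at all but countably many parameter values.
\end{abstract}

\begin{keyword}
false confidence\sep belief functions\sep epistemic probability\sep continuity of measure
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sect:intro}

An analyst who is asked whether two satellites will collide will often answer with a probability computed from tracking data. When the satellites are small compared with the tracking error, that probability is small whether or not they are about to hit each other. Balch, Martin, and Ferson \cite{bmf} named this effect \emph{false confidence} and proved that it occurs well beyond orbital mechanics. This paper is about how little is needed to prove their result.

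\subsection{One Theorem, Two Readings}
\label{subsect:readings}

Theorem~1 of \cite{bmf} asserts that some false proposition is strongly believed with high probability. We call this the \emph{literal form}. Its simplest proof takes the proposition to be the complement of the true parameter value, to which any distribution with a density gives belief one. Martin records this argument in \cite{martin-reimagined,martin-review}, and Lee and Lee give an instance of it in \cite{lee}. These authors regard such propositions as trivial or uninteresting.

The proof in \cite{bmf} yields a proposition that omits a neighborhood of the true value. We call this the \emph{neighborhood form}. It is the form that Carmichael and Williams study in examples \cite{cw}, and it is the one relevant to satellites, which have positive size. The original proof is the only general proof of it that we know. The later accounts \cite{cw,martin-2019} restate the theorem, bounded density included, with credit to \cite{bmf}.

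\subsection{Definitions}
\label{subsect:defs}

Let $\Omega \subseteq \mathbb{R}^m$, $m \geq 1$, be a Borel parameter space, and let $\Pro_\theta$ be the distribution of the data $X$ when the true parameter value is $\theta$. A \emph{proposition} is a Borel set $A \subseteq \Omega$, and it is \emph{false} if $\theta \notin A$. An \emph{additive belief function} assigns to each data value $x$ a probability measure $\Bel_x$ on the propositions. We take $x \mapsto \Bel_x(A)$ to be measurable, so that \eqref{eq:fc} below has a meaning.

For $\alpha, p \in (0,1)$, the proposition $A$ exhibits \emph{false confidence} at $\theta$ if
\begin{equation}
\label{eq:fc}
\theta \notin A \quad \text{and} \quad \Pro_\theta\bigl(\{x : \Bel_x(A) \geq 1-\alpha\}\bigr) \geq p.
\end{equation}
The theorem of \cite{bmf} assumes that $\Bel_x$ has a Lebesgue density that is bounded for almost all $x$. It concludes that, for every $\theta$, $\alpha$, and $p$, some $A$ satisfies \eqref{eq:fc}.

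Our one tool is the \emph{continuity of probability} \cite[Theorem~2.1]{billingsley}: if $P$ is a probability measure and the measurable sets $C_n$ increase or decrease to $C$, then $P(C_n) \to P(C)$.

\subsection{Our Contribution}
\label{subsect:contribution}

In Section~\ref{sect:satellite}, we use the satellite problem to motivate the argument. In Section~\ref{sect:theorem}, we prove the neighborhood form in a few lines, under a hypothesis that is weaker than the original one and is also necessary. In Section~\ref{sect:additive}, we apply the argument to belief functions with atoms and to those that are only finitely additive.

Our claim of simplicity concerns the neighborhood form. For the literal form alone, the one-line argument remains the shortest, and Proposition~\ref{prop:converse} shows that the single fact it uses is equivalent to its conclusion.

The idea of taking the complement of a small neighborhood belongs to \cite{bmf}. That the literal form needs no bound on the density is already in \cite{martin-review}. Our limiting step is the textbook argument that almost sure convergence implies convergence in probability. What we add is the observation that this step replaces all the estimates in the original proof, together with the consequences drawn below.

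\section{Belief in Non-Collision}
\label{sect:satellite}

This section is motivation only. Section~\ref{subsect:volume} recalls how false confidence is usually explained in the satellite problem, and Section~\ref{subsect:limit} gives the explanation that we will generalize.

\subsection{An Estimate}
\label{subsect:volume}

In the simplest model of \cite{bmf}, the displacement between the satellites at closest approach is $\theta \in \mathbb{R}^2$. Its estimate is $X \sim N(\theta, S^2 I)$, and $\Bel_x = N(x, S^2 I)$. The satellites collide if $\|\theta\| \leq R$, where $R$ is their combined radius. The collision disc has area $\pi R^2$, and the density never exceeds $1/(2\pi S^2)$. So belief in collision is at most $R^2/(2S^2)$, which is small when $R/S$ is small. The original proof of the theorem generalizes this calculation.

\subsection{A Limit}
\label{subsect:limit}

Now suppose that $\theta = 0$, so that a collision is coming whatever the value of $R$. Hold the data fixed and let $R$ decrease to zero. The disc closes down on a point, so belief in collision tends to zero. Each data set is therefore misleading for all sufficiently small satellites. As $R$ decreases, the collection of misleading data sets only grows, and in the limit it contains every data set. Its probability must tend to one. Nothing in this reasoning refers to the shape or height of the density.

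\section{The False Confidence Theorem}
\label{sect:theorem}

Section~\ref{subsect:thm} gives the proof and compares it with the original. Section~\ref{subsect:converse} shows that its hypothesis cannot be weakened. Section~\ref{subsect:implications} notes two consequences. Throughout, we write
\[
B_n(\theta) = \{\vartheta \in \Omega : \|\vartheta - \theta\| < 1/n\}.
\]

\subsection{Theorem}
\label{subsect:thm}

\begin{thm}
\label{thm:fc}
Fix $\theta \in \Omega$, and suppose that $\Bel_x(\{\theta\}) = 0$ for $\Pro_\theta$-almost all $x$. Then, for any $\alpha, p \in (0,1)$, the proposition $A = \Omega \setminus B_n(\theta)$ satisfies \eqref{eq:fc} for all sufficiently large $n$.
\end{thm}

\begin{pf}
The balls $B_n(\theta)$ decrease to $\{\theta\}$, so by continuity of $\Bel_x$,
\begin{equation}
\label{eq:limit}
\Bel_x\bigl(B_n(\theta)\bigr) \downarrow 0 \quad \text{for $\Pro_\theta$-almost all $x$.}
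\end{equation}
Hence the events $E_n = \{x : \Bel_x(B_n(\theta)) \leq \alpha\}$ increase, and their union contains almost every $x$. By continuity of $\Pro_\theta$, we have $\Pro_\theta(E_n) \geq p$ for all large $n$. The set $A = \Omega \setminus B_n(\theta)$ omits $\theta$, and $\Bel_x(A) \geq 1-\alpha$ on $E_n$. \qed
\end{pf}

A distribution with a Lebesgue density gives mass zero to every point. Theorem~\ref{thm:fc} therefore contains Theorem~1 of \cite{bmf}, for every $\theta$, $\alpha$, and $p$, in both its literal and neighborhood forms. The statement in \cite{cw} also asks that $A$ have positive Lebesgue measure. This is automatic, since a distribution with a density gives $A$ positive belief.

The original proof forms the supremum of the density and bounds belief by that supremum times volume. It then treats the supremum as a random variable, selects a quantile $\eta$ of it, and chooses a neighborhood of volume $\alpha/\eta$. All of these steps are gone, as is the need to check that the supremum is measurable. Only the final passage to the complement remains. The cost is that we obtain no formula for the size of the neighborhood. No such formula appears in the statement of the theorem, and the volume bound is still available when one is wanted.

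\subsection{Necessity of the Hypothesis}
\label{subsect:converse}

\begin{prop}
\label{prop:converse}
Fix $\theta \in \Omega$. If for every $\alpha, p \in (0,1)$ some proposition satisfies \eqref{eq:fc}, then $\Bel_x(\{\theta\}) = 0$ for $\Pro_\theta$-almost all $x$.
\end{prop}

\begin{pf}
If $\theta \notin A$ and $\Bel_x(A) \geq 1-\alpha$, then $\Bel_x(\{\theta\}) \leq \alpha$. So the event $\{x : \Bel_x(\{\theta\}) \leq \alpha\}$ has probability at least $p$ for every $p<1$, and thus has probability one. Intersect these events over $\alpha = 1/2, 1/3, \ldots$ to finish. \qed
\end{pf}

At each $\theta$, then, three statements are equivalent: the conclusion of the literal form, the conclusion of the neighborhood form, and the almost sure absence of an atom at $\theta$.

\subsection{Broader Implications}
\label{subsect:implications}

First, the proof does not depend on the sets $B_n(\theta)$ being balls. It applies word for word to any decreasing sequence of propositions that contain $\theta$ and whose intersection almost surely has belief zero. As noted in \cite{bmf}, collision in the full state space of two satellites is a cylinder of infinite volume, to which the volume bound cannot be applied directly. With the encounter plane held fixed, these cylinders decrease, as $R \downarrow 0$, to a proper linear subspace. That subspace has belief zero under any density, so our proof covers a head-on collision without any marginalization.

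Second, the neighborhood form does not require the proposition to be fitted to the exact true value. Suppose that $\vartheta \mapsto \Pro_\vartheta(E)$ is continuous for each event $E$, as it is in the Gaussian model. Apply Theorem~\ref{thm:fc} with $(1+p)/2$ in place of $p$, and fix the resulting $n$. Every $\vartheta$ close enough to $\theta$ lies in $B_n(\theta)$ and has $\Pro_\vartheta(E_n) \geq p$. One proposition thus satisfies \eqref{eq:fc} throughout a neighborhood of $\theta$. The proposition $\Omega \setminus \{\theta\}$ cannot do this, because it is false at only one point.

\section{Belief Functions Without Densities}
\label{sect:additive}

False confidence is often attributed to additivity itself \cite{bmf,martin-basu}, yet Proposition~\ref{prop:converse} shows that an atom can prevent it. Section~\ref{subsect:dominated} shows that in a dominated model this can happen at only countably many points. Section~\ref{subsect:examples} gives examples.

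\subsection{Dominated Models}
\label{subsect:dominated}

For the next result only, we allow each $\Bel_x$ to be a finitely additive probability on the propositions. We retain the measurability of $x \mapsto \Bel_x(A)$.

\begin{thm}
\label{thm:dominated}
Suppose that all the distributions $\Pro_\theta$ are absolutely continuous with respect to one $\sigma$-finite measure $\nu$. Then there is a countable set $N \subseteq \Omega$ such that the conclusion of Theorem~\ref{thm:fc} holds at every $\theta \in \Omega \setminus N$.
\end{thm}

\begin{pf}
Replacing $\nu$ by an equivalent measure, we may assume that it is a probability measure. Define
\[
h_x(\theta) = \lim_{n \to \infty} \Bel_x\bigl(B_n(\theta)\bigr) \quad \text{and} \quad H(\theta) = \int h_x(\theta) \, \nu(dx).
\]
The limit exists by monotonicity and is measurable in $x$. For distinct points $\theta_1, \ldots, \theta_k$, the balls $B_n(\theta_i)$ are disjoint when $n$ is large. Hence $\sum_i h_x(\theta_i) \leq 1$ for every $x$, and so $\sum_i H(\theta_i) \leq 1$. It follows that at most $j$ points have $H \geq 1/j$, and that $N = \{\theta : H(\theta) > 0\}$ is countable.

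If $\theta \notin N$, then $h_x(\theta) = 0$ for $\nu$-almost all $x$, and therefore for $\Pro_\theta$-almost all $x$. This is \eqref{eq:limit}. The rest of the proof of Theorem~\ref{thm:fc} uses only the finite additivity of $\Bel_x$. \qed
\end{pf}

\subsection{The Exceptional Points}
\label{subsect:examples}

Any nonempty countable set can be the set of exceptions. Let $\Bel_x$ be a fixed distribution whose atoms are exactly the points of that set, and apply Theorem~\ref{thm:fc} and Proposition~\ref{prop:converse}. Nor can domination simply be dropped. If $X = \theta$ with certainty and $\Bel_x$ is the point mass at $x$, then no false proposition ever receives any belief.

A more practical example is the confidence distribution for the miss distance $\delta = \|\theta\|$ proposed by Cunen, Hjort, and Schweder \cite{chs}. Given $D = \|X\| = d$, its distribution function is $\delta \mapsto \Pro_\delta(D \geq d)$ on $[0,\infty)$, which has an atom at zero. Lee and Lee \cite{lee} show that the conclusion of the false confidence theorem fails at $\delta = 0$. The distribution function is continuous at every $\delta > 0$, so Theorem~\ref{thm:fc} shows that zero is the only exception. This is consistent with their finding that the particular proposition of non-collision is protected, since the theorem concerns other propositions.

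\section{Conclusions}
\label{sect:conclusions}

The neighborhood form of the false confidence theorem is a consequence of the continuity of probability. If the true value receives no belief, then its small neighborhoods receive little belief for most data, and additivity hands the remainder to a false proposition. The absence of an atom is the exact condition for this to occur at every level of severity. In a dominated model, that condition fails at no more than countably many parameter values.

\section{Future Work}
\label{sect:future}

Our argument does not say whether a proposition fixed in advance is affected, or how badly. Martin \cite{martin-which} gives a partial answer for Gaussian models, covering roughly the complements of convex sets. A general characterization would need information about the model that the proof above does not use.

\end{document}
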